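\documentclass[12pt]{article}
\usepackage[authoryear]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}_2}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}

\title{Well-posedness and rates of convergence of the multivariate log-concave Wasserstein projection estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the estimator obtained by projecting the empirical distribution of a sample in $\R^d$ onto the log-concave distributions in quadratic Wasserstein distance. Matsuda and Wong (2026) treated the case $d=1$ and left open whether this projection is well-posed when $d \geq 2$. We first show that, up to a logarithm, the total variation distance between log-concave distributions is bounded by the power $2/3$ of their Wasserstein distance, and that this power is optimal. We then prove that a projection always exists and is generically unique, but that the problem is ill-posed in every dimension $d \geq 2$. A suitable contaminated normal distribution has uncountably many projections, and for a sample drawn from it the estimator almost surely fails to converge. For any underlying density with finite variance, the estimator does approach the set of projections in exponentially weighted total variation norms. When the model is correct and $d=2$, it attains the minimax rates $n^{-1/2}$ in Wasserstein distance and, after standardisation of the data, $n^{-1/3}$ in total variation, up to logarithmic factors.
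\end{abstract}

\section{Introduction}

A shape constraint turns density estimation into a projection problem: the estimate is the member of the constrained class that lies closest to the empirical distribution. Since \citet{Grenander1956}, closeness has nearly always been measured by the likelihood. For the log-concave class on $\R^d$, this choice works well in every dimension. The maximum likelihood estimator exists and is unique \citep{CSS2010}, and under misspecification it converges to a unique Kullback--Leibler projection \citep{CuleSamworth2010}. That projection depends continuously on the underlying distribution \citep{DSS2011,BarberSamworth2021}, and the risk of the estimator is known up to logarithmic factors \citep{KimSamworth2016,KDR2019}.

Optimal transport offers another notion of closeness, which also needs no smoothing parameter and which takes account of how far mass has to be moved. Minimum Wasserstein distance estimators for parametric models were analysed by \citet{BBR2006} and \citet{BJGR2019}. Recently, \citet{MatsudaWong2026} developed Wasserstein projection estimators for univariate monotone and log-concave densities. On the line, the quadratic Wasserstein distance is the $L^2$ distance between quantile functions. The quantile functions of log-concave distributions form a convex set, so the projection is unique and non-expansive.

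This convexity is lost when $d \geq 2$, because displacement interpolation need not preserve even the convexity of the support \citep{SantambrogioWang2016}. In their Section~6, \citet{MatsudaWong2026} therefore leave open whether the multivariate projection is well-posed, and they list the statistical properties of projection estimators as a further problem. Failure of convexity does not decide the matter: the log-concave class is not convex under mixtures either, yet its Kullback--Leibler projection is unique.

In this paper, we answer the question of well-posedness and give what appear to be the first statistical guarantees for the multivariate estimator. Let $\cP$ be the set of probability measures on $\R^d$ with finite second moment, equipped with the distance
\[
W(\mu,\nu) = \inf\bigl\{(\E\|X-Y\|^2)^{1/2}: X \sim \mu, \ Y \sim \nu\bigr\}.
\]
Write $\cL$ for the class of log-concave probability measures, and for $P \in \cP$ let $\Pi(P)$ be the set of minimisers of $W(\cdot,P)$ over $\cL$. We show that $\Pi(P)$ is never empty, and that it is a singleton for a dense $G_\delta$ set of $P$. Nevertheless, in every dimension $d \geq 2$, the contaminated normal distribution
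\begin{equation}
\label{Eq:Tukey}
P_{\epsilon,R} = (1-\epsilon)N_d(0,I) + \epsilon N_d(0,R^2I),
\end{equation}
with $\epsilon$ small and $R \geq 1/\epsilon$, has no spherically symmetric projection, and hence has uncountably many projections (Theorem~\ref{Thm:NonUnique}). This affects the estimator. For samples from $P_{\epsilon,R}$ it almost surely diverges, however ties between minimisers are resolved (Theorem~\ref{Thm:Main}).

Under correct specification the estimator behaves much better. In the plane it is minimax optimal up to logarithmic factors, in Wasserstein distance and, after standardisation, in total variation (Theorem~\ref{Thm:Rates}). The total variation bound rests on an inequality of independent interest: if $\mu,\nu \in \cL$ and $\mu$ has identity covariance, then
\begin{equation}
\label{Eq:Intro}
\dtv(\mu,\nu) \leq C\, W(\mu,\nu)^{2/3} \log\Bigl(e + \frac{1}{W(\mu,\nu)}\Bigr),
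\end{equation}
with $C$ depending only on $d$. For $d \geq 3$, our risk bounds do not match the lower bounds, and we do not know whether the estimator is optimal. We also do not address its computation.

Section~\ref{Sec:Distances} collects the facts about log-concavity that we need and proves~(\ref{Eq:Intro}). Section~\ref{Sec:Projection} deals with existence and non-uniqueness of the projection, and Section~\ref{Sec:Estimator} with the estimator. Two auxiliary lemmas and the lower bounds are proved in the Appendix.

\section{Distances between log-concave distributions}
\label{Sec:Distances}

Throughout, $d \geq 2$, and $c$ and $C$ denote positive constants that depend only on $d$ and may change from line to line. We write $\dtv(\mu,\nu) = \sup_A |\mu(A) - \nu(A)|$, and $T_\#\mu$ for the image of $\mu$ under a map $T$. A distribution is \emph{isotropic} if it has mean zero and identity covariance. The space $(\cP,W)$ is complete and separable, and convergence in it is equivalent to weak convergence together with convergence of second moments \citep[Chapter~6]{Villani2009}.

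The class $\cL$ consists of the probability measures that have a log-concave density on the affine hull of their support, including point masses. Thus a member of $\cL$ has a density on $\R^d$ exactly when its covariance is non-singular. We use the following known facts.
\begin{itemize}
\item[(F1)] The class $\cL$ is closed under affine maps, products, conditioning on convex sets and weak limits. If $X \sim \nu \in \cL$, then $\E\|X\|^4 \leq C(\E\|X\|^2)^2$ \citep{Prekopa1973,Borell1974}.
\item[(F2)] There exist $A_d > 0$ and $B_d \in \R$ such that every isotropic log-concave density satisfies $f(x) \leq e^{-A_d\|x\|+B_d}$ \citep{Fresen2013,KimSamworth2016}.
\item[(F3)] If $g$ is log-concave and integrable on $[0,\infty)$, then $s \mapsto \Gamma(s)^{-1}\int_0^\infty r^{s-1}g(r)\,dr$ is log-concave on $[1,\infty)$ \citep{Borell1973}.
\item[(F4)] If log-concave densities $f_k$ converge in distribution to a density $f$ with $f(x) \leq e^{-a_0\|x\|+b_0}$, where $a_0>0$, then $\int e^{a\|x\|}|f_k-f| \rightarrow 0$ for all $a < a_0$ \citep[Proposition~2]{CuleSamworth2010}.
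\end{itemize}

The second derivative of a smooth log-concave function can have a large integral, for instance when the function is close to the indicator of an interval. The next lemma, proved in the Appendix, shows that the integral of its square root remains small.
\begin{lemma}
\label{Lemma:Root}
Let $t \in (0,1]$, and let $\phi = e^{-V}$ be integrable on $\R$, where $V \in C^2(\R)$ and $0 \leq V'' \leq 1/t$. Then
\[
\int_\R |\phi''|^{1/2} \leq C\Bigl(\sup \phi^{1/2} + \int_\R \phi^{1/2}\Bigr)\log^{1/2}(e/t).
\]
\end{lemma}

For isotropic log-concave distributions, \citet{MeckesMeckes2014} bounded the total variation distance by the square root of the bounded Lipschitz distance, which gives~(\ref{Eq:Intro}) with exponent $1/2$. The exponent $2/3$ is available for densities with two integrable derivatives \citep{ChaeWalker2020}. Part~(b) below obtains it for all log-concave densities, which may be discontinuous; taking $\tau = \min\{W(\mu,\nu)^2,1\}$ there yields~(\ref{Eq:Intro}). Part~(c) shows that the exponent cannot be increased.
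\begin{prop}
\label{Prop:Distances}
\begin{enumerate}
\item Every sequence in $\cL$ with bounded second moments has a subsequence that converges in $W$ to an element of $\cL$.
\item If $\mu,\nu \in \cL$ and $\mu$ has identity covariance, then for all $\tau \in (0,1]$,
\[
\dtv(\mu,\nu) \leq C\bigl\{\tau^{1/2} + W(\mu,\nu)^{2/3}\log(e/\tau)\bigr\}.
\]
\item There exist an isotropic $\mu \in \cL$ and measures $\nu_s \in \cL$, for $s \in (0,1)$, such that $\dtv(\mu,\nu_s) \geq cs$ and $W(\mu,\nu_s) \leq Cs^{3/2}$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) The sequence is tight, and by (F1) its weak limit points lie in $\cL$. Its fourth moments are bounded, again by (F1), so second moments converge along any weakly convergent subsequence.

(b) After a translation, $\mu$ is isotropic; let $f$ be its density. Put $w = W(\mu,\nu)$. Since $\dtv \leq 1$, we may assume $w \leq 1/2$. The mean and the standard deviation of a one-dimensional projection are $1$-Lipschitz with respect to $W$. Hence $\nu$ has mean of norm at most $1/2$ and covariance between $I/4$ and $9I/4$, so it has a log-concave density $g$.

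Let $\gamma_t$ be the $N_d(0,tI)$ density, and set $f_t = f * \gamma_t$, $g_t = g * \gamma_t$ and $h_t = f_t - g_t$, with $f_0 = f$ and $g_0 = g$. By (F2) and an affine change of variables, $f + g \leq Ce^{-c\|x\|}$. Convolving with $\gamma_t$ gives
\begin{equation}
\label{Eq:Envelope}
f_t(x) + g_t(x) \leq Ce^{-c\|x\|} \qquad \text{for } x \in \R^d \text{ and } t \in [0,1].
\end{equation}
As $\partial_t h_t = \frac{1}{2}\Delta h_t$, we have
\begin{equation}
\label{Eq:Split}
\|f-g\|_1 \leq \|f - f_\tau\|_1 + \|g - g_\tau\|_1 + \|h_1\|_1 + \frac{1}{2}\int_\tau^1 \|\Delta h_t\|_1 \, dt.
\end{equation}

On any line, $f$ is unimodal, so its variation there is at most twice its supremum. Integrating over the lines parallel to $y$ and using~(\ref{Eq:Envelope}), we find that $\|f - f(\cdot - y)\|_1 \leq C\|y\|$. Averaging over $y$ gives $\|f - f_\tau\|_1 \leq C\tau^{1/2}$, and the same bound holds for $g$. Next, $\|\gamma_1(\cdot - x) - \gamma_1(\cdot - y)\|_1 \leq \|x-y\|$, and integrating this against an optimal coupling gives $\|h_1\|_1 \leq w$.

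It remains to bound the integral in~(\ref{Eq:Split}). For $t > 0$, the function $f_t$ is smooth, positive and log-concave. Moreover, $\log f_t(x) + \|x\|^2/(2t)$ is convex, being the logarithm of a Laplace transform. Lemma~\ref{Lemma:Root} therefore applies to the restriction of $f_t$ to any line parallel to a coordinate axis, and likewise to $g_t$. Integrating over these lines with the help of~(\ref{Eq:Envelope}), we obtain, for $t \in [\tau,1]$,
\[
\int |\Delta h_t|^{1/2} \leq \sum_{i=1}^d \int \bigl(|\partial_i^2 f_t|^{1/2} + |\partial_i^2 g_t|^{1/2}\bigr) \leq C\log^{1/2}(e/\tau).
\]
By H\"older's inequality,
\begin{equation}
\label{Eq:Holder}
\|\Delta h_t\|_1 \leq \|\Delta h_t\|_2^{2/3}\biggl(\int|\Delta h_t|^{1/2}\biggr)^{2/3} \leq C\|\Delta h_t\|_2^{2/3}\log^{1/3}(e/\tau).
\end{equation}

Write $\|h_0\|_{\dot{H}^{-1}}^2 = (2\pi)^{-d}\int \|\xi\|^{-2}|\hat{h}_0(\xi)|^2\,d\xi$, where $\hat{h}_0$ is the Fourier transform of $f-g$. An inequality of \citet{Loeper2006} states that
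\[
\|h_0\|_{\dot{H}^{-1}}^2 \leq \max(\|f\|_\infty,\|g\|_\infty)\,w^2.
\]
Thus, by Plancherel's theorem and~(\ref{Eq:Envelope}),
\[
\int_0^\infty t^2\|\Delta h_t\|_2^2\,dt = \frac{1}{(2\pi)^d}\int |\hat{h}_0(\xi)|^2\|\xi\|^4\int_0^\infty t^2e^{-t\|\xi\|^2}\,dt\,d\xi = 2\|h_0\|_{\dot{H}^{-1}}^2 \leq Cw^2.
\]
A second application of H\"older's inequality now gives
\[
\int_\tau^1 \|\Delta h_t\|_2^{2/3}\,dt \leq \biggl(\int_\tau^1 t^2\|\Delta h_t\|_2^2\,dt\biggr)^{1/3}\biggl(\int_\tau^1 \frac{dt}{t}\biggr)^{2/3} \leq Cw^{2/3}\log^{2/3}(e/\tau).
\]
Together with~(\ref{Eq:Split}) and~(\ref{Eq:Holder}), this proves~(b).

(c) Let $U_0,\ldots,U_d$ be independent and uniform on $[-\sqrt{3},\sqrt{3}]$. Let $\mu$ be the law of $(U_1,\ldots,U_d)$, and let $\nu_s$ be the law of $(U_1+sU_0,U_2,\ldots,U_d)$. Then
\[
\dtv(\mu,\nu_s) \geq \mathbb{P}(U_1 + sU_0 > \sqrt{3}) \geq s/16.
\]
The distribution functions of $U_1$ and $U_1+sU_0$ agree on $\{|x| \leq \sqrt{3}(1-s)\}$. Their monotone coupling therefore moves only a mass $s$, through a distance at most $2\sqrt{3}s$, and so $W(\mu,\nu_s)^2 \leq 12s^3$.
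\end{proof}

\section{Existence and non-uniqueness of the projection}
\label{Sec:Projection}

Let $D(P) = \inf_{\nu \in \cL} W(\nu,P)$, so that $\Pi(P) = \{\nu \in \cL: W(\nu,P) = D(P)\}$. If $O$ is an isometry of $\R^d$, then $\Pi(O_\#P) = O_\#\Pi(P)$. Part~(a) of the next result is a compactness argument of the kind used for parametric models by \citet{BBR2006} and \citet{BJGR2019}.
\begin{prop}
\label{Prop:Exist}
Let $P \in \cP$.
\begin{enumerate}
\item The set $\Pi(P)$ is non-empty and compact. If $W(P_k,P) \rightarrow 0$ and $\nu_k \in \Pi(P_k)$, then $(\nu_k)$ is relatively compact in $(\cP,W)$, and all of its limit points belong to $\Pi(P)$.
\item Every $\nu \in \Pi(P)$ has the same mean as $P$, and $\tr \Cov(\nu) = \tr \Cov(P) - D(P)^2$.
\item If $P$ has a density, then so does every $\nu \in \Pi(P)$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) Suppose that $W(P_k,P) \rightarrow 0$, and that $\nu_k \in \cL$ satisfy $W(\nu_k,P_k) - D(P_k) \rightarrow 0$. Since $D$ is $1$-Lipschitz, $W(\nu_k,P) \rightarrow D(P)$. In particular, the second moments of $\nu_k$ are bounded. By Proposition~\ref{Prop:Distances}(a), the sequence is relatively compact, and each limit point lies in $\cL$ at distance $D(P)$ from $P$. Taking $P_k = P$ gives existence and compactness.

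(b) Let $(X,Y)$ be an optimal coupling of $\nu$ and $P$. The law of $a + sX$ belongs to $\cL$ for all $a \in \R^d$ and $s \in \R$, so $\E\|Y - a - sX\|^2$ is minimised at $(a,s) = (0,1)$. The normal equations are $\E(Y-X) = 0$ and $\E\langle Y-X,X\rangle = 0$, and both claims follow.

(c) Suppose that $\nu \in \Pi(P)$ is supported on a hyperplane, which we may take to be $\{x_d = 0\}$. Let $\bigl((X',0),(Y',Y_d)\bigr)$ be an optimal coupling of $\nu$ and $P$, where $X'$ and $Y'$ take values in $\R^{d-1}$. Its cost is $\E\|X'-Y'\|^2 + \E Y_d^2$, so we may assume that $X'$ and $Y_d$ are conditionally independent given $Y'$.

Let $F(\cdot \mid Y')$ be the conditional distribution function of $Y_d$ given $Y'$. It is continuous because $P$ has a density. Hence $U = F(Y_d \mid Y') - 1/2$ is uniform on $[-1/2,1/2]$ and independent of $(X',Y')$. Given $Y'$, the variable $U$ is a non-constant, non-decreasing function of $Y_d$ with mean zero, so $\E(UY_d) > 0$. The law of $(X',sU)$ belongs to $\cL$, and its squared distance from $P$ is at most
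\[
D(P)^2 - 2s\,\E(UY_d) + s^2/12.
\]
This is less than $D(P)^2$ for small $s > 0$, a contradiction.
\end{proof}

We now show that uniqueness fails. A Wasserstein projection is rewarded for sending mass towards distant outliers. For a given variance, a log-concave distribution can reach much further along a single line than it can in all directions at once. When the outliers are rare and remote, this advantage outweighs the loss from pointing in the wrong direction.
\begin{thm}
\label{Thm:NonUnique}
Let $d \geq 2$.
\begin{enumerate}
\item There exists $\epsilon_d > 0$ such that, whenever $0 < \epsilon \leq \epsilon_d$ and $R \geq 1/\epsilon$, no element of $\Pi(P_{\epsilon,R})$ is spherically symmetric. Consequently, $\Pi(P_{\epsilon,R})$ is uncountable.
\item There exists a finite data set in $\R^d$ whose empirical distribution has more than one projection.
\end{enumerate}
\end{thm}
\textbf{Remark:} The density of $P_{\epsilon,R}$ is smooth, spherically symmetric and radially decreasing. It has Gaussian tails, and it lies within total variation distance $\epsilon$ of the standard normal density. Thus none of these properties is enough to restore uniqueness.
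\begin{proof}
(a) Write $P = P_{\epsilon,R}$. For $\nu \in \cL \setminus \{\delta_0\}$, define
\[
\rho(\nu) = \sup\biggl\{\frac{\E\langle X,Y\rangle}{(\E\|X\|^2)^{1/2}}: X \sim \nu,\ Y \sim P\biggr\}.
\]
The independent coupling shows that $\rho(\nu) \geq 0$. The infimum of $\E\|Y - sX\|^2$ over couplings and over $s \geq 0$ is $\E\|Y\|^2 - \rho(\nu)^2$. Since $\cL$ is closed under dilations, every element of $\Pi(P)$ maximises $\rho$ over $\cL \setminus \{\delta_0\}$.

Put $p = \log(1/\epsilon)$, assume $p \geq 2$, and let $q = p/(p-1)$. We represent $Y \sim P$ as $Y = (1-B)G + BRG$, where $G \sim N_d(0,I)$ and $B \sim \mathrm{Bernoulli}(\epsilon)$ are independent. Any coupling of $X$ with $Y$ can be realised together with such a pair $(B,G)$.

First let $X \sim \nu \in \cL$ have a spherically symmetric density. By (F3) and polar coordinates, the function
\[
m(s) = \frac{\Gamma(d)}{\Gamma(d+s)}\,\E\|X\|^s
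\]
is log-concave on $[0,\infty)$, with $m(0) = 1$. Hence $m(p)^{1/p} \leq m(2)^{1/2}$, that is,
\[
(\E\|X\|^p)^{1/p} \leq \biggl\{\frac{\Gamma(d+p)}{\Gamma(d)}\biggr\}^{1/p}\frac{(\E\|X\|^2)^{1/2}}{\sqrt{d(d+1)}}.
\]
For any coupling, H\"older's inequality gives
\[
\E\langle X,Y\rangle \leq (d\,\E\|X\|^2)^{1/2} + R\,\epsilon^{1/q}(\E\|G\|^q)^{1/q}(\E\|X\|^p)^{1/p}.
\]
Here $\epsilon^{1/q} = e\epsilon$ and $\epsilon R \geq 1$. As $\epsilon \rightarrow 0$, we have $q \rightarrow 1$ and, by Stirling's formula, $\{\Gamma(d+p)/\Gamma(d)\}^{1/p} \sim p/e$. It follows that
\begin{equation}
\label{Eq:Radial}
\rho(\nu) \leq \epsilon Rp\,\{\kappa_d + o(1)\}, \qquad \text{where } \kappa_d = \frac{\E\|G\|}{\sqrt{d(d+1)}},
\end{equation}
uniformly in $\nu$ and in $R \geq 1/\epsilon$.

Next let $Z$ be a standard exponential variable independent of $G$, and take $B$ to be the indicator of $\{Z > p\}$. The vector $X = (\sgn(G_1)Z,0,\ldots,0)$ has a Laplace distribution on the first axis, so its law $\nu_0$ belongs to $\cL$. We have $\E\|X\|^2 = 2$ and $\langle X,Y\rangle \geq RpB|G_1|$. Therefore
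\begin{equation}
\label{Eq:Needle}
\rho(\nu_0) \geq \frac{\epsilon Rp\,\E|G_1|}{\sqrt{2}} = \frac{\epsilon Rp}{\sqrt{\pi}}.
\end{equation}

Now $\kappa_2 = (\pi/12)^{1/2} < \pi^{-1/2}$, because $\pi^2 < 12$. For $d \geq 3$, we have $\kappa_d \leq (d+1)^{-1/2} \leq 1/2 < \pi^{-1/2}$. Comparing~(\ref{Eq:Radial}) with~(\ref{Eq:Needle}), we see that for small $\epsilon$, no spherically symmetric log-concave density maximises $\rho$. All projections have densities, by Proposition~\ref{Prop:Exist}(c), so none is spherically symmetric. The orbit of a projection under $SO(d)$ is then a connected subset of $\Pi(P)$ with more than one point, and so is uncountable.

(b) Suppose first that $d = 2$, and let $P$ be as in~(a). For each $k$, choose an empirical distribution within distance $1/k$ of $P$, and let $Q_k$ be the average of its rotations through the multiples of $2\pi/k$. Then $Q_k$ is again an empirical distribution, and $W(Q_k,P) \leq 1/k$ by the convexity of $W^2(\cdot,P)$.

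If $\Pi(Q_k) = \{\nu_k\}$ for every $k$, then each $\nu_k$ is invariant under the corresponding rotations. A limit point of $(\nu_k)$ is then invariant under all rotations, and it belongs to $\Pi(P)$ by Proposition~\ref{Prop:Exist}(a). This contradicts~(a).

For $d \geq 3$, place the same data in a plane. Orthogonal projection onto that plane preserves $\cL$ and does not increase the distance to the empirical distribution, so the planar minimisers remain minimisers in $\R^d$.
\end{proof}

\section{Convergence of the projection estimator}
\label{Sec:Estimator}

Let $X_1,X_2,\ldots$ be independent with distribution $P \in \cP$, and let $\Pn$ be the empirical distribution of the first $n$ observations. By the strong law of large numbers, $W(\Pn,P) \rightarrow 0$ almost surely. A \emph{projection estimator} is any measurable choice of $\hat{\nu}_n \in \Pi(\Pn)$. Such choices exist: Proposition~\ref{Prop:Exist}(a) says that $\Pi$ is upper semicontinuous with compact values, so the Kuratowski--Ryll-Nardzewski theorem provides a Borel map $S:\cP \rightarrow \cL$ with $S(Q) \in \Pi(Q)$ for all $Q$.

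Despite Theorem~\ref{Thm:NonUnique}(b), the choice of minimiser is asymptotically immaterial. The first step of the proof adapts the argument by which \citet{Asplund1973} studied nearest points in Euclidean space.
\begin{lemma}
\label{Lemma:Diameter}
If $P \in \cP$ has a density, then the diameter of $\Pi(\Pn)$ in $(\cP,W)$ tends to zero almost surely.
\end{lemma}
\begin{proof}
For $z = (z_1,\ldots,z_n) \in (\R^d)^n$ with empirical distribution $P_z$, put
\[
\Psi(z) = \frac{1}{n}\sum_{i=1}^n \|z_i\|^2 - D(P_z)^2 = \sup\bigl\{2\,\E\langle X,z_J\rangle - \E\|X\|^2\bigr\}.
\]
The supremum is over the joint laws of $(X,J)$ for which $X$ is log-concave and $J$ is uniform on $\{1,\ldots,n\}$. As a finite supremum of affine functions, $\Psi$ is convex, and so it is differentiable Lebesgue almost everywhere. If $(X,J)$ attains the supremum, then the vector with components $(2/n)\E(X \mid J=i)$ is a subgradient of $\Psi$ at $z$.

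The sample has a joint density. Almost surely, therefore, for every $n$ the observations are distinct and $\Psi$ is differentiable at $(X_1,\ldots,X_n)$. There is then a function $b_n$ on the data points such that $\E(X \mid Z) = b_n(Z)$ whenever $(X,Z)$ is an optimal coupling of an element of $\Pi(\Pn)$ with $\Pn$. Here and below, the sample is regarded as fixed. Gluing two such couplings along $Z$ gives
\[
\diam \Pi(\Pn) \leq 2\eta_n, \qquad \text{where } \eta_n^2 = \sup \E\|X - \E(X \mid Z)\|^2
\]
and the supremum is over all of these couplings.

Fix a sample path on which, in addition, $W(\Pn,P) \rightarrow 0$. Suppose that along a subsequence there are such couplings $\pi_n$ with $\E_{\pi_n}\|X - \E_{\pi_n}(X \mid Z)\|^2 \geq \eta^2 > 0$. By Proposition~\ref{Prop:Exist}(a), we may pass to a further subsequence along which the first marginals converge in $W$ to some $\nu$, and $\pi_n$ converges weakly to some $\pi$. Second moments converge too, so $\pi$ is an optimal coupling of $\nu$ and $P$.

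Since $P$ has a density, Brenier's theorem \citep[Theorem~9.4]{Villani2009} shows that $\pi$ is the law of $(T(Y),Y)$, where $Y \sim P$ and $T \in L^2(P)$. Choose a bounded continuous map $u$ with $\E\|T(Y) - u(Y)\|^2 < \eta^2$. Then
\[
\eta^2 \leq \E_{\pi_n}\|X - u(Z)\|^2 \rightarrow \E\|T(Y) - u(Y)\|^2 < \eta^2,
\]
which is impossible. Hence $\eta_n \rightarrow 0$.
\end{proof}

The next theorem describes the limiting behaviour of the estimator without any assumption of log-concavity. When $\Pi(P)$ is a singleton, part~(a) gives convergence in the norms that \citet{CuleSamworth2010} used for the maximum likelihood estimator. Part~(b) shows that, in general, convergence to a set cannot be improved to convergence to a point. We write $f_\nu$ for the density of $\nu$, and $A_d$ is the constant in (F2).
\begin{thm}
\label{Thm:Main}
Let $P \in \cP$ have a density, and put $\sigma^2 = \tr\Cov(P)$.
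\begin{enumerate}
\item Almost surely, all elements of $\Pi(\Pn)$ have densities for large $n$, and for every $a < A_d/\sigma$,
\[
\sup_{\nu \in \Pi(\Pn)}\ \inf_{\nu^* \in \Pi(P)} \int_{\R^d} e^{a\|x\|}|f_\nu(x) - f_{\nu^*}(x)|\,dx \rightarrow 0.
\]
\item If $P = P_{\epsilon,R}$ is as in Theorem~\ref{Thm:NonUnique}(a), then almost surely there is no weakly convergent sequence $(\nu_n)$ with $\nu_n \in \Pi(\Pn)$ for all $n$.
\end{enumerate}
\end{thm}
\begin{proof}
(a) Fix a sample path on which $W(\Pn,P) \rightarrow 0$, and take any $\nu_n \in \Pi(\Pn)$. By Proposition~\ref{Prop:Exist}, each subsequence has a further subsequence converging in $W$ to some $\nu^* \in \Pi(P)$, whose covariance $\Sigma$ is non-singular and satisfies $\Sigma \leq \sigma^2I$. Along this subsequence the covariances converge, so $\nu_n$ eventually has a density. By (F2) and an affine change of variables, $f_{\nu^*}(x) \leq e^{-A_d\|x\|/\sigma + b_0}$ for some $b_0$. Hence (F4) gives convergence in the weighted norm along the subsequence. Since the $\nu_n$ and the first subsequence were arbitrary, both claims follow.

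(b) By Proposition~\ref{Prop:Exist}(a) and Lemma~\ref{Lemma:Diameter}, outside a null set such a sequence exists only if $S(\Pn)$ converges in $W$. Both this event and the limit are unchanged by finite permutations of the sample. If the event has positive probability, then the Hewitt--Savage zero--one law yields a non-random $\nu^* \in \Pi(P)$ such that $S(\Pn) \rightarrow \nu^*$ almost surely.

Let $O$ be an orthogonal map. The sequence $(OX_i)$ has the same law as $(X_i)$, so $S(O_\#\Pn) \rightarrow \nu^*$ almost surely, whereas $O_\#S(\Pn) \rightarrow O_\#\nu^*$. Both $S(O_\#\Pn)$ and $O_\#S(\Pn)$ belong to $O_\#\Pi(\Pn)$, whose diameter tends to zero. Thus $O_\#\nu^* = \nu^*$ for every $O$, contradicting Theorem~\ref{Thm:NonUnique}(a).
\end{proof}

We can now complete the answer to the question of well-posedness. The first assertion below is an analogue of the theorem of \citet{Stechkin1963} on nearest points in uniformly convex Banach spaces.
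\begin{cor}
\label{Cor:Generic}
The distributions with a unique projection form a dense $G_\delta$ subset of $\cP$. However, no map $S$ satisfying $S(Q) \in \Pi(Q)$ for all $Q \in \cP$ is continuous.
\end{cor}
\begin{proof}
Each set $\{Q: \diam \Pi(Q) < 1/k\}$ is open by Proposition~\ref{Prop:Exist}(a). It is dense by Lemma~\ref{Lemma:Diameter}, because the distributions with densities are dense in $\cP$. Baire's theorem gives the first claim. If $S$ were continuous at the distribution $P$ in Theorem~\ref{Thm:Main}(b), then $S(\Pn)$ would converge almost surely, contrary to that result.
\end{proof}

We turn finally to rates of convergence. For $n \geq d+1$, define
\[
r_n = \begin{cases} n^{-1/2}\log^2 n & \text{if } d=2, \\ n^{-1/d}\log n & \text{if } d \geq 3. \end{cases}
\]
Total variation is affine invariant but $W$ is not, so a bound in total variation over all log-concave densities calls for standardisation of the data. Let $\bar{X}$ and $\hat{\Sigma}$ be the mean and covariance of $\Pn$, and put $\alpha(x) = \hat{\Sigma}^{-1/2}(x - \bar{X})$. This map is almost surely well-defined when $P$ has a density. A \emph{standardised projection estimator} is any measurable choice of $\tilde{\nu}_n$ with $\alpha_\#\tilde{\nu}_n \in \Pi(\alpha_\#\Pn)$.
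\begin{thm}
\label{Thm:Rates}
Let $n \geq d+1$.
\begin{enumerate}
\item Let $P \in \cP$, let $\mu \in \cL$ have identity covariance, and put $\delta = W(P,\mu)$. Every projection estimator satisfies
\[
\E\,W(\hat{\nu}_n,\mu) \leq 2\delta + Cr_n \qquad \text{and} \qquad \E\,\dtv(\hat{\nu}_n,\mu) \leq C(\delta + r_n)^{2/3}\log n.
\]
\item If $P$ has a log-concave density, then every standardised projection estimator satisfies $\E\,\dtv(\tilde{\nu}_n,P) \leq Cr_n^{2/3}\log n$.
\end{enumerate}
\end{thm}
\textbf{Remark:} When $d=2$ and the model is correct, the bounds are of order $n^{-1/2}\log^2 n$ in Wasserstein distance and $n^{-1/3}\log^{7/3}n$ in total variation. By Lemma~\ref{Lemma:Lower} in the Appendix, no estimator can improve on either power of $n$. The exponent $1/2$ in place of $2/3$ in~(\ref{Eq:Intro}) would give only $n^{-1/4}$ in total variation. Part~(a) with $\delta > 0$ also shows that the instability in Theorem~\ref{Thm:Main}(b) can have only a small effect when $P$ is close to the model in Wasserstein distance.
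\begin{proof}
(a) Since $\mu$ competes in the minimisation,
\begin{equation}
\label{Eq:Basic}
W(\hat{\nu}_n,\mu) \leq W(\hat{\nu}_n,\Pn) + W(\Pn,\mu) \leq 2W(\Pn,\mu).
\end{equation}
Couple each $X_i$ optimally with some $X_i' \sim \mu$, independently over $i$, and let $\mu_n$ be the empirical distribution of $X_1',\ldots,X_n'$. Then $\E\,W(\Pn,\mu_n) \leq \delta$, while $\E\,W(\mu_n,\mu) \leq Cr_n$ by Lemma~\ref{Lemma:Empirical} in the Appendix. This proves the first bound. The second follows from Proposition~\ref{Prop:Distances}(b) with $\tau = 1/n$ and Jensen's inequality.

(b) Let $m$ and $\Sigma$ be the mean and covariance of $P$, and put $\beta(x) = \Sigma^{-1/2}(x-m)$. Then $\mu = \beta_\#P$ is isotropic. Let $\mu_n = \beta_\#\Pn$, with covariance $\hat{\Sigma}_0$. By (F1) and Chebyshev's inequality, with probability at least $1 - C/n$ all eigenvalues of $\hat{\Sigma}_0$ lie in $[1/2,3/2]$.

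The affine map $\alpha \circ \beta^{-1}$ has linear part $M = \hat{\Sigma}^{-1/2}\Sigma^{1/2}$, and $M^\top M = \hat{\Sigma}_0^{-1}$. On the event above, the operator norms therefore satisfy $\|M\|\|M^{-1}\| \leq \sqrt{3}$. Arguing as in~(\ref{Eq:Basic}), we get
\begin{align*}
W(\beta_\#\tilde{\nu}_n,\mu) &\leq \|M^{-1}\|\,W(\alpha_\#\tilde{\nu}_n,\alpha_\#P) \\
&\leq 2\|M^{-1}\|\,W(\alpha_\#\Pn,\alpha_\#P) \leq 2\sqrt{3}\,W(\mu_n,\mu).
\end{align*}
Since $\dtv(\tilde{\nu}_n,P) = \dtv(\beta_\#\tilde{\nu}_n,\mu) \leq 1$, the result follows from Proposition~\ref{Prop:Distances}(b) and Lemma~\ref{Lemma:Empirical}, as in~(a).
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{Lemma:Root}]
As $\phi$ is integrable and log-concave, $V$ tends to infinity at $\pm\infty$ and attains its minimum. Put $m = \sup \phi^{1/2}$ and $v = V - \min V$, so that $\phi^{1/2} = me^{-v/2}$. From $\phi'' = \{(V')^2 - V''\}\phi$, we have
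\[
|\phi''|^{1/2} \leq \phi^{1/2}|V'| + (\phi V'')^{1/2}.
\]
The first term has integral $4m$, as we see by changing variables to $v$ on either side of a minimiser of $V$.

For the second term, the bound $V'' \leq 1/t$ gives
\[
\min V \leq V\bigl(x - tV'(x)\bigr) \leq V(x) - tV'(x)^2/2,
\]
so that $|V'| \leq (2v/t)^{1/2}$. The function $\Lambda = \sgn(V')\log(1+|V'|)$ has derivative $V''/(1+|V'|)$, and $\phi^{1/2}\Lambda$ vanishes at $\pm\infty$. Integrating by parts and making the same change of variables,
\begin{align*}
\int \frac{\phi^{1/2}V''}{1+|V'|} &= \frac{1}{2}\int \phi^{1/2}|V'|\log(1+|V'|) \\
&\leq m\int_0^\infty e^{-v/2}\log\bigl\{1+(2v/t)^{1/2}\bigr\}\,dv \leq Cm\log(e/t).
\end{align*}
By the Cauchy--Schwarz inequality,
\begin{align*}
\biggl\{\int (\phi V'')^{1/2}\biggr\}^2 &\leq \int \frac{\phi^{1/2}V''}{1+|V'|} \int \phi^{1/2}(1+|V'|) \\
&\leq Cm\log(e/t)\biggl(4m + \int \phi^{1/2}\biggr),
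\end{align*}
which proves the lemma.
\end{proof}

The next lemma is a version, uniform over $\cL$, of the familiar bounds for optimal matching. It combines dyadic partitions, as in \citet{AKT1984}, with comparison to a negative Sobolev norm, as in \citet{AST2019}. We have not tried to optimise the logarithms.
\begin{lemma}
\label{Lemma:Empirical}
Let $\mu \in \cL$ have identity covariance, and let $\mu_n$ be the empirical distribution of $n \geq 3$ independent observations from $\mu$. Then $\E\,W(\mu_n,\mu) \leq Cr_n$.
\end{lemma}
\begin{proof}
We may assume that $\mu$ is isotropic. Let $K = [-L,L]^d$ with $L = C\log n$, and let $\lambda = \mu(\cdot \mid K)$, which is log-concave. Given $X \sim \mu$, put $X' = X$ if $X \in K$, and otherwise let $X'$ be an independent draw from $\lambda$. Then $X' \sim \lambda$. By (F2), if the constant in $L$ is large enough,
\[
\E\|X-X'\|^2 \leq (1+\sqrt{d})^2\int_{\|x\| > L}\|x\|^2\,d\mu(x) \leq 1/n.
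\]
Applying this coupling to each observation gives $\E\,W(\mu_n,\mu) \leq \E\,W(\lambda_n,\lambda) + 2n^{-1/2}$, where $\lambda_n$ is the empirical distribution of a sample from $\lambda$.

Partition $K$ into $2^{kd}$ congruent cubes, and discard those of $\lambda$-measure zero. Let $h_k$ be the function equal to $\lambda_n(Q)/\lambda(Q)$ on each remaining cube $Q$, so that $h_0 = 1$. The measures $\lambda_n$ and $h_k\lambda$ give the same mass to each cube, and hence $W(\lambda_n,h_k\lambda) \leq CL2^{-k}$.

We use two known inequalities. First, for any probability density $h$ with respect to $\lambda$,
\[
W(h\lambda,\lambda) \leq 2\sup\biggl\{\int (h-1)\psi\,d\lambda: \psi \text{ smooth}, \ \int\|\nabla\psi\|^2\,d\lambda \leq 1\biggr\}
\]
\citep[Theorem~1]{Peyre2018}. Second, a log-concave probability measure whose support has diameter $\ell$ satisfies $\mathrm{Var}(\psi) \leq C\ell^2\,\E\|\nabla\psi\|^2$ \citep{Bobkov1999}.

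The difference $h_{j+1} - h_j$ has $\lambda$-integral zero over each cube $Q$ of level $j$. We may therefore subtract from $\psi$ its mean on each such cube, and apply the second inequality to $\lambda(\cdot \mid Q)$. This gives
\[
\int (h_{j+1}-h_j)\psi\,d\lambda \leq CL2^{-j}\,\|h_{j+1}-h_j\|_{L^2(\lambda)}\,\|\nabla\psi\|_{L^2(\lambda)}.
\]
Moreover, by orthogonality,
\[
\E\|h_{j+1}-h_j\|_{L^2(\lambda)}^2 \leq \E\|h_{j+1}-1\|_{L^2(\lambda)}^2 = \sum_Q \frac{\mathrm{Var}\{\lambda_n(Q)\}}{\lambda(Q)} \leq \frac{2^{(j+1)d}}{n},
\]
where the sum is over cubes of level $j+1$. Summing over $j$ and using the first inequality, we obtain
\[
\E\,W(\lambda_n,\lambda) \leq CL\biggl(2^{-k} + n^{-1/2}\sum_{j=0}^{k-1}2^{j(d/2-1)}\biggr).
\]
The choice $k = \lceil d^{-1}\log_2 n\rceil$ completes the proof.
\end{proof}

The lower bounds quoted after Theorem~\ref{Thm:Rates} follow from standard constructions, which we include for completeness.
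\begin{lemma}
\label{Lemma:Lower}
For any estimator $\nu_n$ based on $n$ independent observations from $P$,
\[
\sup_{P \in \cL:\,\Cov(P) = I}\E\,W(\nu_n,P) \geq cn^{-1/2} \quad \text{and} \quad \sup_{P \in \cL:\,\Cov(P) > 0}\E\,\dtv(\nu_n,P) \geq cn^{-2/(d+4)}.
\]
\end{lemma}
\begin{proof}
If $\|\theta\| = n^{-1/2}$, then $N_d(0,I)$ and $N_d(\theta,I)$ are at Wasserstein distance $n^{-1/2}$, and their $n$-fold products have Kullback--Leibler divergence $1/2$. Le Cam's two-point method gives the first bound.

For the second, fix a smooth, non-zero function $\psi$ with compact support in $(0,1)^d$ and integral zero, and let $m = \lceil n^{1/(d+4)}\rceil$. For signs $\omega_k \in \{-1,1\}$ indexed by $k \in \{0,\ldots,m-1\}^d$, put
\[
f_\omega(x) = \gamma_1(x) + \eta m^{-2}\sum_k \omega_k\psi(mx-k).
\]
The perturbation has $C^2$ norm at most $C\eta$ and is supported in $[0,1]^d$, where $\gamma_1$ is bounded below. Since the Hessian of $\log\gamma_1$ is $-I$, every $f_\omega$ is a log-concave density once $\eta > 0$ is small enough, depending only on $d$. Changing one sign alters $f_\omega$ on a single cube of side $1/m$. It does so by at least $c\eta m^{-d-2}$ in $L^1$, and by at most $C\eta^2m^{-d-4} \leq C\eta^2/n$ in squared Hellinger distance. Assouad's lemma \citep[Section~2.7]{Tsybakov2009} then gives a lower bound of order $m^d \cdot m^{-d-2} = m^{-2}$.
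\end{proof}

\end{document}
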